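\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\bfa}{{\mathbf a}}
\newcommand{\bfc}{{\mathbf c}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\bfy}{{\mathbf y}}
\newcommand{\Lp}{L^{\langle p\rangle}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\discr}{discr}
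\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title[Monogenic Orders in Positive Characteristic]{Short Proofs of Two Finiteness Theorems on Monogenic Orders in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns the solution by Bell and Nguyen \cite{BN} of two problems over a finitely generated, integrally closed domain $\cO$ of characteristic $p$:
\begin{itemize}
\item[(A)] find the generators of a given monogenic order $\cO[s]$;
\item[(B)] given $s$ and $t$, find the exponents for which $\cO[s^m]=\cO[t^n]$.
\end{itemize}
Their proofs rely on theorems of Evertse--Schlickewei--Schmidt and Derksen--Masser. We replace both by one lemma of linear algebra over the field of $p$-th powers. The resulting proofs are short and self-contained. They also give a smaller bound for (A), and the uniform bound for (B) that Bell and Nguyen expected.
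\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$, and we fix a prime $p$. Powers of $p$ include $1$. The rank of an abelian group $A$ means $\dim_\Q(A\otimes\Q)$.

Let $\cO$ be an integrally closed domain, finitely generated over $\bF_p$, whose fraction field $K$ is not algebraic over $\bF_p$. For elements $s$ and $t$ that are integral over $\cO$ and separable over $K$, one can ask:
\begin{itemize}
\item[(A)] When $s$ is given, which $t$ satisfy $\cO[t]=\cO[s]$?
\item[(B)] When $s$ and $t$ are given, which $(m,n)\in\N^2$ satisfy $\cO[s^m]=\cO[t^n]$?
\end{itemize}

In characteristic zero, Problem (A) was answered by Gy\H{o}ry \cite{Gy} and Evertse--Gy\H{o}ry \cite{EG}, and Problem (B) by Nguyen \cite{Ng}, in each case by means of unit equations. In characteristic $p$, the Frobenius map turns one solution of a unit equation into infinitely many, so the answers take a different form. Shlapentokh \cite{Sh} treated the related problem of polynomials with a given discriminant over function fields. Bell and Nguyen \cite{BN} then solved (A) and (B), and we know of no other proof of their two theorems.

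To state the results, let $q(K)$ be the order of the finite field $K\cap\bar{\bF}_p$. Embed $\Spec(\cO)$ as an open subset of a normal projective variety $\bar V$ over this field. The prime divisors of $\bar V$ give a set $M_K$ of discrete valuations of $K$, and those lying outside $\Spec(\cO)$ give a finite subset $S$. We use only two standard facts:
\begin{itemize}
\item[(i)] If $a\in\cO$ and $v\in M_K\setminus S$, then $v(a)\geq0$.
\item[(ii)] If $a\in K$ and $v(a)\geq 0$ for all $v\in M_K$, then $a\in\bF_{q(K)}$.
\end{itemize}
In particular $S\neq\emptyset$. We write $\discr_K(s)$ for the discriminant of the minimal polynomial of $s$ over $K$. The main theorem is the following.

\begin{theorem}\label{thm:A}
Suppose that $s$ is integral over $\cO$ and separable of degree $d\geq2$ over $K$, and put $D=\discr_K(s)$. Then there exist $t_1,\ldots,t_N$, with
$$N\leq q(K)^{d^4}+p^{\binom d2|S|},$$
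such that:
\begin{itemize}
\item[(a)] $\cO[t_i]=\cO[s]$ for all $i$;
\item[(b)] every $t$ with $\cO[t]=\cO[s]$ equals $at_i^q+b$ for some $i$, some power $q$ of $p$, and some $a,b\in K$ with $a^{d(d-1)}/D^{1-q}\in\cO^*$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.2]{BN}, which is the same statement with the larger bound
$q(K)^{d^6}+\bigl(\exp(18^{10})p^{3d^4|S|}\log_pq(K)\bigr)^{d^3}$.
\end{remark}

The proof in \cite{BN} solves $x+y=1$ separately for each triple of conjugates of $t$, so each triple receives its own Frobenius exponent. Most of the work goes into comparing these exponents \cite[Lemma~3.2, Propositions~3.7 and~3.8]{BN}, and the comparison uses the theorem of Evertse, Schlickewei and Schmidt \cite{ESS} in characteristic zero. We instead extract $p$-th roots from the whole normalized tuple of conjugates at once, so that only one exponent appears. The tuple that remains is determined by its differences modulo $p$-th powers (Lemma~\ref{lem:rigid}), and the theorem follows by counting cosets.

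The same lemma settles Problem (B). We follow the notation of \cite{Ng} and \cite{BN}.

\begin{definition}
Let $\cM$ be the set of $(m,n)\in\N^2$ with $\cO[s^m]=\cO[t^n]$, and put
\begin{align*}
\cA&=\{(m,n)\in\N^2:\ s^m/t^n\in\cO^*\},\\
\cB&=\{(m,n)\in\N^2:\ [K(t^n):K]=2\text{ and }s^m/\overline{t^n}\in\cO^*\},\\
\cC&=\{(m,n)\in\N^2:\ s^mt^n\in\cO^*\},
\end{align*}
where the bar denotes conjugation in $K(t^n)/K$. For $c_1,\ldots,c_4\in\Q$, put
$$F(p;c_1,c_2,c_3,c_4)=\{(c_1p^i+c_2p^j,\ c_3p^i+c_4p^j):\ i,j\in\N_0\}.$$
\end{definition}

\begin{theorem}\label{thm:B}
Suppose that $s$ and $t$ are integral over $\cO$ and separable over $K$, and that neither has a positive power in $\cO$. Then $\cM\setminus(\cA\cup\cB\cup\cC)$ is covered by finitely many sets $F(p;c_1,c_2,c_3,c_4)$. Their number can be bounded in terms of $q(K)$, $|S|$ and $[K(s,t):K]$ alone.
\end{theorem}

The first assertion is \cite[Theorem~1.10]{BN}, whose proof uses \cite{ESS}, the structure theorem of Derksen and Masser \cite{DM}, and part of \cite{Ng}. The second is stated in \cite{BN} as an expectation.

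Several of our ingredients are known. For triples, Lemma~\ref{lem:rigid} is the argument for $x+y=1$ found in \cite[Proposition~2.6]{BN} and in Koymans--Pagano \cite[Lemma~4]{KP1}; see also Voloch \cite{Vo}. Our observation is that it extends to tuples of any length, even when only one entry fails to be a $p$-th power. The passage between generators and ratios of differences of conjugates comes from \cite{Gy} and \cite{EG}, and the reduction of Problem (B) to $x+y+z=1$ comes from \cite{Ng}. Everything we need from these sources is proved below.

Section~\ref{sec:unit} contains the lemma and its consequences for unit equations. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A} and Theorem~\ref{thm:B} in Section~\ref{sec:B}.

\section{Unit Equations}\label{sec:unit}
Let $L$ be a finitely generated field of characteristic $p$, let $k$ be the finite field $L\cap\bar{\bF}_p$, and let $\Lp$ be the subfield of $p$-th powers. Products and powers of tuples are taken entry by entry. Call a tuple \emph{primitive} if some entry lies outside $\Lp$. We record two elementary facts.
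\begin{itemize}
\item[(F1)] \emph{Every $\bfx\in L^n\setminus k^n$ equals $\bfy^q$ for a primitive $\bfy\in L^n$ and a power $q$ of $p$.}

Indeed, extend a transcendental entry $z$ of $\bfx$ to a transcendence basis $B$ of $L$. A $q$-th root of $z$ has degree $q$ over $\bF_p(B)$, so it can lie in $L$ only if $q\leq[L:\bF_p(B)]$. Now take the largest $q$ for which $\bfx$ is a $q$-th power.

\item[(F2)] \emph{If a subgroup $\Gamma$ of $(L^*)^n$ has rank at most $r$, then its radical
$$\sqrt\Gamma=\{\bfx\in(L^*)^n:\ \bfx^m\in\Gamma\text{ for some }m\in\N\}$$
has at most $p^r$ classes modulo $p$-th powers.}

Indeed, any $r+1$ elements of $\sqrt\Gamma$ satisfy a nontrivial multiplicative relation. As $L^*$ has no $p$-torsion, we may cancel factors of $p$ until some exponent is prime to $p$. So the classes form an $\bF_p$-space of dimension at most $r$.
\end{itemize}

For $d\geq2$ and $\bfx\in L^d$ with distinct entries, put
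$$\Delta(\bfx)=(x_j-x_i)_{i<j}\in(L^*)^{\binom d2}.$$
Call such a tuple \emph{normalized} if $x_1=0$ and $x_2=1$.

\begin{lemma}\label{lem:rigid}
Let $\bfx,\bfy\in L^d$ be normalized, with $\bfx$ primitive. If all entries of $\Delta(\bfy)/\Delta(\bfx)$ lie in $\Lp$, then $\bfx=\bfy$.
\end{lemma}
\begin{proof}
For $i\geq2$ we have $y_i=\rho_ix_i$ with $\rho_i\in\Lp$, and $\rho_2=1$. For distinct $i,j\geq2$ there is $\rho\in\Lp$ with
$$\rho_jx_j-\rho_ix_i=\rho(x_j-x_i).$$
Hence $\rho_i=\rho_j$ whenever $x_i$ and $x_j$ are linearly independent over $\Lp$. Comparing with $x_2=1$ gives $\rho_i=1$ for every entry $x_i\notin\Lp$. There is at least one such entry, and comparing with it gives $\rho_j=1$ for every nonzero entry $x_j\in\Lp$.
\end{proof}

\begin{proposition}\label{prop:tuples}
Let $\Gamma$ be a subgroup of $(L^*)^{\binom d2}$ of rank at most $r$. There is a set $Y$ of at most $p^r$ normalized tuples such that every normalized $\bfx\in L^d\setminus k^d$ with $\Delta(\bfx)\in\Gamma$ equals $\bfy^q$ for some $\bfy\in Y$ and some power $q$ of $p$.
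\end{proposition}
\begin{proof}
Let $Y$ consist of the primitive normalized $\bfy$ with $\Delta(\bfy)\in\sqrt\Gamma$. Lemma~\ref{lem:rigid} and (F2) give $|Y|\leq p^r$. Write $\bfx=\bfy^q$ as in (F1). Then $\bfy$ is normalized and $\Delta(\bfy)^q=\Delta(\bfx)$, so $\bfy\in Y$.
\end{proof}

This is all that Theorem~\ref{thm:A} requires. For Theorem~\ref{thm:B} we also need the equation in three variables. The form of its solutions is due to Derksen and Masser \cite{DM}, and for global function fields Koymans and Pagano \cite{KP2} counted the families. As in those papers, we extract roots and then look for a second linear relation.

\begin{corollary}\label{cor:three}
Let $G$ be a subgroup of $L^*$ of rank at most $r$. There is a finite set $\scrS\subset L^*$, of size bounded in terms of $r$ and $|k|$, such that every solution of
$$x_1+x_2+x_3=1,\qquad x_1,x_2,x_3\in G\setminus\{1\},$$
has the form $x_h=a_h^{p^i}b_h^{p^j}$ $(h=1,2,3)$ with $a_h,b_h\in\scrS$ and $i,j\in\N_0$.
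\end{corollary}
\begin{proof}
We may replace $G$ by $\sqrt G$, and we put $k^*$ into $\scrS$. By (F1) it suffices to write the primitive solutions in the form $x_h=a_hb_h^{p^j}$. By (F2) they fall into at most $p^{3r}$ classes modulo $p$-th powers, so we consider only the class of one primitive solution $\bfc$.

The solutions in this class have $x_h=\rho_hc_h$ with $\rho_h\in\Lp$ and $\sum\rho_hc_h=1$. The $\Lp$-span of the $c_h$ contains $1$ and an element outside $\Lp$. Thus the $\Lp$-linear map $(\rho_h)\mapsto\sum\rho_hc_h$ has kernel of dimension at most one. So either $\bfc$ is the only solution in its class, and we put its entries into $\scrS$, or all these solutions lie on one line
$$\bfx=\bfc+z\bfa\quad(z\in L),\qquad\text{where }\bfa\neq0\text{ and }a_1+a_2+a_3=0.$$

Let $J=\{h:a_h\neq0\}$, and write $x_h=a_h(z-z_h)$ for $h\in J$. If the $z_h$ were all equal, then $\sum_{h\in J}c_h=0$. This is impossible, since $c_1+c_2+c_3=1$ and no $c_h$ is $0$ or $1$. After an affine change of the parameter $z$, which rescales $\bfa$, we may therefore assume that $0$ and $1$ occur among the $z_h$.

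List the distinct $z_h$, beginning with $0,1$, and append $z$. For each solution on the line, this is a normalized tuple of length $3$ or $4$. Its differences lie in the group generated by $G$, the nonzero $a_h$ and the nonzero $z_h-z_{h'}$, which has rank at most $r+6$. By Proposition~\ref{prop:tuples} and the finiteness of $k$, the tuple equals $\bfy^{p^j}$ with $\bfy$ in a set of bounded size. Hence $x_h=a_hb_h^{p^j}$ for $h\in J$, where $b_h$ is a difference of two entries of $\bfy$. For $h\notin J$ we have $x_h=c_h\cdot1^{p^j}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}
\subsection{Notation and preliminary results}
For a finite separable extension $E/K$, let $\cO_E$ be the integral closure of $\cO$ in $E$. Since $\cO$ is integrally closed, $\cO_E^*\cap K=\cO^*$. The next two lemmas are standard (compare \cite[Section~3]{BN}).

\begin{lemma}\label{lem:rank}
We have $|E\cap\bar{\bF}_p|\leq q(K)^{[E:K]}$, and $\cO_E^*$ has rank at most $[E:K]|S|-1$.
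\end{lemma}
\begin{proof}
The minimal polynomial over $K$ of a generator of $E\cap\bar{\bF}_p$ has degree at most $[E:K]$ and coefficients in $K\cap\bar{\bF}_p$. This gives the first bound.

Let $w_1,\ldots,w_n$ be the valuations of $E$ above $S$, so that $1\leq n\leq[E:K]|S|$. Suppose that $u\in\cO_E^*$ and that all $w_i(u)\geq0$. By (i), $u$ is then integral over the valuation ring of every $v\in M_K$. By (ii), its minimal polynomial has coefficients in $\bF_{q(K)}$, so $u$ is a root of unity. Thus the map $(w_1,\ldots,w_n):\cO_E^*\to\Z^n$ has torsion kernel, and its image contains no positive multiple of $(1,\ldots,1)$. The rank is therefore less than $n$.
\end{proof}

\begin{lemma}\label{lem:unit}
Let $L/K$ be a finite Galois extension, and let $x,y\in\cO_L$ satisfy $\cO[x]=\cO[y]$. For $\sigma,\tau\in\Gal(L/K)$ there is $u\in\cO_L^*$ with $\sigma x-\tau x=u(\sigma y-\tau y)$.
\end{lemma}
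\begin{proof}
Each of $x$ and $y$ is a polynomial in the other with coefficients in $\cO$. So the two differences divide each other in $\cO_L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $L$ be the Galois closure of $K(s)/K$, and let $k=L\cap\bar{\bF}_p$. Write $t\mapsto t_{(i)}$, $1\leq i\leq d$, for the $K$-embeddings of $K(s)$ into $L$; the group $\Gal(L/K)$ permutes them. Call $t$ a \emph{generator} if $\cO[t]=\cO[s]$. To a generator we attach the normalized tuple
$$\bfx(t)=\left(\frac{t_{(i)}-t_{(1)}}{t_{(2)}-t_{(1)}}\right)_{1\leq i\leq d}.$$

\textbf{Step 1:} the tuples $\Delta(\bfx(t))$ lie in a group of rank at most $\binom d2|S|$.

Let $U$ be the group of families $(u_P)$ in $\cO_L^*$, indexed by the unordered pairs $P\subseteq\{1,\ldots,d\}$, such that $\sigma(u_P)=u_{\sigma P}$ for all $\sigma\in\Gal(L/K)$. Such a family is determined by one entry $u_P$ from each Galois orbit of pairs. This entry is a unit in the fixed field of the stabilizer of $P$, whose degree over $K$ is the size of the orbit. The sizes add up to $\binom d2$, so $U$ has rank at most $\binom d2|S|-1$ by Lemma~\ref{lem:rank}.

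By Lemma~\ref{lem:unit}, the quotients $(t_{(j)}-t_{(i)})/(s_{(j)}-s_{(i)})$ form an element of $U$. Hence $\Delta(t_{(1)},\ldots,t_{(d)})$ lies in the group generated by $U$ and $\Delta(s_{(1)},\ldots,s_{(d)})$. The image of this group under the homomorphism $(z_{ij})\mapsto(z_{ij}/z_{12})$ contains every $\Delta(\bfx(t))$, as required.

\textbf{Step 2:} the choice of $t_1,\ldots,t_N$.

The $i$-th entry of $\bfx(t)$ lies in $K(s_{(1)},s_{(2)},s_{(i)})$, which has degree at most $d^3$ over $K$. By Lemma~\ref{lem:rank}, at most $q(K)^{d^4}$ of the tuples $\bfx(t)$ lie in $k^d$. Add these to the set given by Step~1 and Proposition~\ref{prop:tuples}. We obtain at most $q(K)^{d^4}+p^{\binom d2|S|}$ tuples $\bfy$ such that every $\bfx(t)$ has the form $\bfy^{p^e}$ with $e\in\N_0$.

For each $\bfy$ that occurs, choose a generator for which $e$ is least, and call the chosen generators $t_1,\ldots,t_N$. Then (a) holds, and every generator $t$ satisfies $\bfx(t)=\bfx(t')^q$ for some $t'\in\{t_1,\ldots,t_N\}$ and some power $q$ of $p$.

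\textbf{Step 3:} verification of (b).

Since $z\mapsto z^q$ is additive, the equality $\bfx(t)=\bfx(t')^q$ gives $a,b\in L$ with
$$t_{(i)}=a\,(t'_{(i)})^q+b\qquad(1\leq i\leq d).$$
These equations determine $(a,b)$ uniquely, and $\Gal(L/K)$ permutes the pairs $(t_{(i)},t'_{(i)})$. Hence $a,b\in K$ and $t=a(t')^q+b$. The same equations give
$$\discr_K(t)=a^{d(d-1)}\discr_K(t')^q.$$
Both discriminants lie in $D\cO^*$ by Lemma~\ref{lem:unit}, so $a^{d(d-1)}/D^{1-q}\in\cO^*$. \qed

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}
\subsection{Notation and preliminary results}
Now let $L$ be the Galois closure of $K(s,t)/K$, and let $k=L\cap\bar{\bF}_p$. Let $G$ be the group generated by $\cO_L^*$ and the conjugates of $s$ and $t$. In this section, \emph{bounded} means bounded in terms of $q(K)$, $|S|$ and $[K(s,t):K]$. The degree $[L:K]$ is bounded, and by Lemma~\ref{lem:rank} so are $|k|$ and the rank of $G$.

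For $z\in L^*$, let $H(z)\subseteq\Gal(L/K)$ be the stabilizer of the class of $z$ in $L^*/k^*$. This quotient is torsion-free, so $H(z^m)=H(z)$ for $m\neq0$. The subgroup $H(s)$ is proper, since otherwise $s^{|k|-1}\in\cO$; the same holds for $H(t)$. No group is a union of two proper subgroups, so we can fix
$$\tau\in\Gal(L/K)\setminus\bigl(H(s)\cup H(t)\bigr).$$

Put $H=H(s)\cap H(t)$, $\alpha_\sigma=\sigma(s)/s$ and $\beta_\sigma=\sigma(t)/t$. Given $(m,n)\in\cM$, call $\sigma\in\Gal(L/K)$ \emph{degenerate} if it fixes $s^m/t^n$ or $s^mt^n$, that is, if $\beta_\sigma^n=\alpha_\sigma^{\pm m}$. The two propositions below together prove Theorem~\ref{thm:B}.

\subsection{The case when some $\sigma\notin H$ is non-degenerate}
\begin{proposition}
The pairs $(m,n)\in\cM$ for which some $\sigma\notin H$ is non-degenerate lie in a bounded number of sets $F(p;c_1,c_2,c_3,c_4)$.
\end{proposition}
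\begin{proof}
Such a $\sigma$ moves one of $s^m$ and $t^n$, hence both. Lemma~\ref{lem:unit} gives $u\in\cO_L^*$ with $s^m-\sigma(s^m)=u(t^n-\sigma(t^n))$. Thus
$$x_1=\alpha_\sigma^m,\qquad x_2=\frac{ut^n}{s^m},\qquad x_3=-\frac{u\,\sigma(t^n)}{s^m}$$
are elements of $G$ with sum $1$, and $\beta_\sigma^n=-x_3/x_2$. We have $x_1\neq1$. Also $x_2=1$ would give $\beta_\sigma^n=\alpha_\sigma^m$, and $x_3=1$ would give $\beta_\sigma^n=\alpha_\sigma^{-m}$. So Corollary~\ref{cor:three} applies, and
$$\alpha_\sigma^m=a_1^{p^i}b_1^{p^j},\qquad\beta_\sigma^n=-(a_3/a_2)^{p^i}(b_3/b_2)^{p^j}\qquad\text{with }a_h,b_h\in\scrS.$$

For each non-torsion $\gamma$ among the $\alpha_\sigma$ and $\beta_\sigma$, fix a homomorphism $\phi_\gamma:L^*\to\Q$ with $\phi_\gamma(\gamma)=1$, using a linear form on $L^*\otimes\Q$. Applying these homomorphisms gives
\begin{equation}\label{eq:mn}
m=c_1p^i+c_2p^j\ \text{ if }\sigma\notin H(s),\qquad n=c_3p^i+c_4p^j\ \text{ if }\sigma\notin H(t),
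\end{equation}
with coefficients in a fixed subset of $\Q$ of bounded size.

If $\tau$ is non-degenerate for $(m,n)$, we take $\sigma=\tau$ and obtain both formulas. Otherwise $\beta_\tau^n=\alpha_\tau^{\pm m}$, so $m/n$ is the fixed rational number $|\phi_{\alpha_\tau}(\beta_\tau)|$. At least one formula in \eqref{eq:mn} holds, and rescaling it gives a formula of the same kind for the other coordinate.
\end{proof}

\subsection{The case when every $\sigma\notin H$ is degenerate}
The following takes the place of the analysis of degenerate solutions in \cite{Ng}.

\begin{proposition}
If every $\sigma\notin H$ is degenerate for $(m,n)\in\cM$, then $(m,n)\in\cA\cup\cB\cup\cC$.
\end{proposition}
\begin{proof}
Put $x=s^m$ and $y=t^n$. An element of $H(xy)\cap H(x/y)$ lies in $H(x^2)\cap H(y^2)=H$, so $H(xy)\cap H(x/y)=H$. The hypothesis now gives
$$\Gal(L/K)=H(xy)\cup H(x/y).$$
Hence $H(xy^\epsilon)=\Gal(L/K)$ for some $\epsilon=\pm1$, and then $H(xy^{-\epsilon})=H$. It follows that every $\sigma\notin H$ fixes $c=xy^\epsilon$. The complement of a proper subgroup generates the whole group, so $c\in K$.

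\textbf{Case 1:} $\epsilon=-1$. Then $c=(x-\tau x)/(y-\tau y)$ is a unit by Lemma~\ref{lem:unit}, and $(m,n)\in\cA$.

\textbf{Case 2:} $\epsilon=1$. Then $c=xy\in\cO$. Let $Y^e+\cdots+a_1Y+a_0\in\cO[Y]$ be the minimal polynomial of $y$, so that $e\geq2$, and let $\Nm$ be the norm from $K(x)=K(y)$ to $K$. We have
$$x=\frac cy=-\frac c{a_0}\,(y^{e-1}+\cdots+a_1).$$
This element lies in $\cO[y]$, which has $\cO$-basis $1,y,\ldots,y^{e-1}$. Therefore $c/\Nm(y)\in\cO$, and by symmetry $c/\Nm(x)\in\cO$. The product of these two elements is $c^{2-e}$. If $e\geq3$, then $c$ is a unit and $(m,n)\in\cC$. If $e=2$, then $c/\Nm(y)=x/\bar y$ is a unit and $(m,n)\in\cB$.
\end{proof}

\end{document}
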